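\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\def\arraystretch{1.25}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\real}{Re}
\newcommand{\ee}{\varepsilon}
\newcommand{\lri}{\mathfrak{o}}
\newcommand{\Lri}{\mathfrak{O}}
\newcommand{\Gri}{\mathcal{O}}
\newcommand{\kk}{\mathbf{k}}
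\newcommand{\KK}{\mathbf{K}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GU}{\mathsf{GU}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\aG}{\mathsf{G}}
\newcommand{\aH}{\mathsf{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ol}{\overline}

\title[Zeta functions of groups of type $\mathsf{A}_2$]{A short
computation of the representation zeta functions of groups of type
$\mathsf{A}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

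\begin{document}

\begin{abstract}
Avni, Klopsch, Onn and Voll computed the representation zeta functions
of $\SL_3(\lri)$ and $\SU_3(\lri)$, and of the congruence quotients of
these groups and of $\GL_3(\lri)$ and $\GU_3(\lri)$, under restrictions
on the compact discrete valuation ring~$\lri$. Onn, Prasad and Singla
later showed that residue characteristic greater than $3$ suffices. We
give a short proof of the formulae in this generality. It uses no normal
forms for matrices over $\lri$ and no $p$-adic Lie theory: the orbit
method is applied only to finite groups of nilpotency class at
most~$4$. The analytic properties of the ad\`elic zeta functions of type
$\mathsf{A}_2$ follow.
\end{abstract}

\maketitle

\section{Introduction and discussion of main results}

Consider a finite or profinite group $G$ with only finitely many
irreducible continuous complex characters of each degree. Its
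\emph{representation zeta function} is
\[
\zeta_G(s)=\sum_{\chi\in\Irr(G)}\chi(1)^{-s},
\]
and $R_N(G)$ denotes the number of $\chi\in\Irr(G)$ with
$\chi(1)\le N$. Avni, Klopsch, Onn and Voll~\cite{AKOV} determined these
functions for compact groups of type $\mathsf{A}_2$ and deduced the
asymptotics of $R_N$ for the corresponding ad\`elic groups. We give a
new proof of these two results, their Theorems~C and~A.

\subsection{Ad\`elic groups}
Fix a number field $k$, a finite set $S$ of places containing the
archimedean ones, and a simply connected, absolutely almost simple
$k$-group $\mathbf{H}\subset\GL_d$ of type $\mathsf{A}_2$. Let $\Gri_v$
be the valuation ring of the completion $k_v$, and put
$\mathbf{H}(\widehat{\Gri_S})=\prod_{v\notin S}\mathbf{H}(\Gri_v)$.

\begin{thmABC}[{\cite[Theorem~A]{AKOV}}]\label{thm:A}
The function $\zeta_{\mathbf{H}(\widehat{\Gri_S})}(s)$ extends
meromorphically to $\real(s)>5/6$, where it has a double pole at $s=1$
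and no other pole. Moreover,
$R_N(\mathbf{H}(\widehat{\Gri_S}))\sim cN\log N$ for some $c>0$.
\end{thmABC}

\subsection{Shadows and the local formulae}
Let $\lri$ be a compact discrete valuation ring with uniformiser $\pi$
and residue field $\kk$ of order $q$ and characteristic $p$. Write
$\lri_\ell=\lri/\pi^\ell\lri$. Let $(\aG,\aH)$ be $(\GL_3,\SL_3)$ or
$(\GU_3,\SU_3)$, and accordingly set $\ee=1$ or $\ee=-1$. Unitary groups
refer to the unramified quadratic extension of~$\lri$.

The group $\aG(\kk)$ acts by conjugation on the $3\times3$ matrices over
$\kk$ if $\ee=1$, and on the hermitian $3\times 3$ matrices over the
quadratic extension of $\kk$ if $\ee=-1$. The factorisation of the
minimal polynomial in $\kk[t]$ sorts these matrices into the eight
\emph{types} of Table~\ref{tab:types}. Let $I^\cS\le\aG(\kk)$ be the
centraliser of a matrix of type $\cS$; following \cite{AKOV} we call
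these groups \emph{shadows}. The types $\cL,\cJ$ are \emph{subregular}.
The last five types are \emph{regular}, and their shadows are abelian.

\begin{table}[htb]
\centering
\caption{Types and shadows ($\alpha\ne\alpha'$ in $\kk$)}
\label{tab:types}
\begin{tabular}{|c||l|l|l|l|}
\hline
$\cS$ & Minimal polynomial & $|I^\cS|$ & $a_\cS$ & $c_\cS$\\ \hline
$\cG$ & $t-\alpha$ & $q^3(q-\ee)(q^2-1)(q^3-\ee)$ & $1$ & \\ \hline
$\cL$ & $(t-\alpha)(t-\alpha')$ & $q(q-\ee)^2(q^2-1)$ & $q-1$ & \\
$\cJ$ & $(t-\alpha)^2$ & $q^3(q-\ee)^2$ & $1$ & \\ \hline
$\cT_1$ & three distinct linear factors & $(q-\ee)^3$ &
 $\frac16(q-1)(q-2)$ & $\frac12(q-1)^2$\\
$\cT_2$ & linear times irred.\ quadratic & $(q-\ee)(q^2-1)$ &
 $\frac12q(q-1)$ & $\frac12(q-1)^2$\\
$\cT_3$ & irreducible cubic & $q^3-\ee$ & $\frac13(q^2-1)$ & $0$\\
$\cM$ & $(t-\alpha)(t-\alpha')^2$ & $q(q-\ee)^2$ & $q-1$ & $2(q-1)$\\
$\cN$ & $(t-\alpha)^3$ & $q^2(q-\ee)$ & $1$ & $(q+\ee)/q$\\ \hline
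\end{tabular}
\end{table}

Put $x=q^{1-2s}$ and $y=q^{2-3s}$. For $0\le n\le\infty$ set
\[
P_n(t)=\sum_{0\le i<n}t^i,\qquad
Q_n=\sum_{\substack{j\ge1,\ i\ge0\\ i+j<n}}x^jy^i,
\]
so that $P_\infty(t)=1/(1-t)$ and $Q_\infty=x/((1-x)(1-y))$. Define
$\Xi^\cG_n=1$ and
\[
\Xi^\cS_n=[\aG(\kk):I^\cS]\cdot
\begin{cases}
a_\cS P_n(x)&\text{if $\cS$ is subregular,}\\
a_\cS P_n(y)+c_\cS Q_n&\text{if $\cS$ is regular.}
\end{cases}
\]

\begin{thmABC}[{\cite[Theorem~C]{AKOV}, \cite[Theorem~C]{OPS}}]
\label{thm:B}
Suppose that $p>3$, the characteristic of $\lri$ being arbitrary. For
every $\ell\ge1$,
\begin{align*}
\zeta_{\aG(\lri_\ell)}(s)&=q^{\ell-1}\sum_\cS[\aG(\kk):I^\cS]^{-1-s}\,
 \zeta_{I^\cS}(s)\,\Xi^\cS_{\ell-1},\\
\zeta_{\aH(\lri_\ell)}(s)&=\sum_\cS[\aH(\kk):\aH(\kk)\cap I^\cS]^{-1-s}\,
 \zeta_{\aH(\kk)\cap I^\cS}(s)\,\Xi^\cS_{\ell-1}.
\end{align*}
The second formula with $\Xi^\cS_\infty$ in place of
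$\Xi^\cS_{\ell-1}$ gives $\zeta_{\aH(\lri)}(s)$.
\end{thmABC}

These are the formulae of \cite{AKOV}, with one change of bookkeeping.
For $\ee=1$ that paper has two more types, $\cK_0$ and $\cK_\infty$.
Their shadows are abelian, and they and their intersections with
$\aH(\kk)$ have the same orders as for~$\cN$. The three summands can
therefore be merged, and our $\Xi^\cN$ is the sum
$\Xi^\cN+\Xi^{\cK_0}+\Xi^{\cK_\infty}$ of \cite{AKOV}. For the finite
groups, the hypothesis in \cite{AKOV} is $p\ge3\ell$ or, in
characteristic $0$, $p\ge3e+3$, with $e$ the absolute ramification
index; for $\aH(\lri)$ it is characteristic $0$ and $p>3e+3$. This
forces $p>3$ unless $\ell=1$, and for $\ell=1$ the formulae are
tautologies.

\subsection{Earlier work and the present approach}
The proof in \cite{AKOV} starts from complete lists of the similarity
classes in $\mathsf{gl}_3(\lri_\ell)$ and $\mathsf{gu}_3(\lri_\ell)$. It
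then applies the orbit method to pro-$p$ groups as large as a Sylow
subgroup, which causes the restrictions on $p$, and extends characters
with the help of Schur multipliers. Onn, Prasad and Singla~\cite{OPS}
proved that for $p>3$ the zeta functions depend only on $q$, so that the
formulae of \cite{AKOV} persist. They treat the orbits modulo $\pi$ by
separate methods, using \cite{KOS} for the regular ones and a long
construction for the subregular nilpotent one. We use no result from
\cite{AKOV}, \cite{OPS} or \cite{KOS}.

Our proof has two ingredients. The first is that a matrix $A$ with
subregular reduction is governed by one number: the largest $j$ for
which $A$ is a scalar plus a matrix of rank one modulo $\pi^j$.
Lemma~\ref{lem:lift} extracts all we need from a first-order
perturbation of the form $\tr(A[X,Y])$. The second is to let the
congruence subgroup used in Clifford theory depend on~$j$. If
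$j<\ell/2$, we take level about $\ell/4$, and the inertia quotient is
abelian. If $j\ge\ell/2$, we take level $\lfloor\ell/2\rfloor$, and the
inertia quotient is a centraliser of dimension $5$, to which the same
method applies once more. These subgroups have class at most $4$, so the
orbit method is available whenever $p>3$. One counting formula,
Proposition~\ref{pro:count}, covers every case, linear and unitary alike.

Several ideas are borrowed. Elementary divisors of the commutator form
were used to count characters in \cite{JZ,AKOV1}, and the role of the
subregular sheet appears in \cite{AKOV1}. The description of the lifts
of a matrix by functionals on its centraliser is due to Jambor and
Plesken~\cite{JP} and Zordan~\cite{Zo}. That a $5$-dimensional
centraliser controls the subregular characters was discovered in
\cite[Theorem~E]{OPS}. For regular characters, a truncated logarithm and
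a Lagrangian subspace stable under a Sylow subgroup are used
in~\cite{KOS}; see also \cite[\S7]{JZ} and \cite{SS}. Our
Lemma~\ref{lem:ext} combines this idea with Vergne's
polarisations~\cite{Ve}. Theorem~\ref{thm:A} is deduced from
Theorem~\ref{thm:B} along the lines of \cite{AKOV}. From the same local
formulae, Blomer and Voll~\cite{BV} have since obtained continuation to
the natural boundary $\real(s)=5/8$.

\subsection{Notation and organisation}
We assume $p>3$ throughout Sections~\ref{sec:cent}--\ref{sec:local}. A
bar denotes reduction modulo $\pi$. Section~\ref{sec:cent} contains the
linear algebra and Section~\ref{sec:orbit} the character theory.
Theorem~\ref{thm:B} is proved in Section~\ref{sec:local} and
Theorem~\ref{thm:A} in Section~\ref{sec:global}.

\part{Centralisers of $\mathfrak{p}$-adic matrices}

\section{Centralisers, shadows and lifts}\label{sec:cent}

Let $\Lri=\lri\times\lri$ if $\ee=1$, and let $\Lri$ be the unramified
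quadratic extension of $\lri$ if $\ee=-1$. Write $a\mapsto a^\circ$ for
its non-trivial $\lri$-automorphism, and fix a unit $\delta$ with
$\delta^\circ=-\delta$. Put $\KK=\Lri/\pi\Lri$ and
$U=\{a\in\KK\mid a^\circ a=1\}$, a cyclic group of order $q-\ee$. On
$\Lambda=\Mat_3(\Lri)$ let $*$ denote the conjugate transpose. Then
\[
\aG(\lri)=\{g\in\Lambda\mid g^*g=1\},\qquad\text{and we put}\quad
\fg=\{X\in\Lambda\mid X^*=-X\}.
\]
For $\ee=1$, projection to the first component identifies these with
$\GL_3(\lri)$ and $\mathsf{gl}_3(\lri)$. The \emph{type} of
$A\in\ol\fg$ is that of the hermitian matrix $\delta^{-1}A$.

\subsection{Orders and functionals}
By an \emph{order} we mean a $*$-stable unital $\Lri$-subalgebra
$R\subset\Lambda$ such that $\Lambda/R$ is $\lri$-torsion-free. Its Lie
lattice $\fr=R\cap\fg$ satisfies $R=\fr\oplus\delta\fr$, and we put
$\rk R=\rk_\lri\fr$. A functional
$\beta\in\fr^\vee=\Hom_\lri(\fr,\lri)$, extended $\Lri$-linearly to $R$,
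defines an alternating form $\omega_\beta(X,Y)=\beta([X,Y])$. The
\emph{centraliser}
\[
R_\beta=\{X\in R\mid\beta(XY)=\beta(YX)\text{ for all }Y\in R\}
\]
is again an order, and its Lie lattice is the radical of $\omega_\beta$
on $\fr$. We use the same notation over $\kk$.

The lattice $\fr$ is the orthogonal sum of this radical and of $m$
planes, on which $\omega_\beta$ is $\pi^{e_1},\dots,\pi^{e_m}$ times a
unimodular form. We call $e_1,\dots,e_m$ the \emph{exponents} of
$\beta$. If all $e_i\le n-r$, where $1\le r\le n$, then for $X\in R$ this
decomposition gives
\begin{equation}\label{equ:approx}
\beta(XY)\equiv\beta(YX)\bmod\pi^n\ \text{ for all }Y\in R
\quad\Longrightarrow\quad X\in R_\beta+\pi^rR.
\end{equation}
We normalise the Haar measure $\vol$ on $\fr^\vee$ by
$\vol(\pi\fr^\vee)=1$.

The trace form is perfect on $\fg$, and we identify $A\in\fg$ with the
functional $\tr(A\,\cdot\,)$. Then $\Lambda_A$ is the usual centraliser
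of $A$. Its rank is at least $3$. If the rank is $3$, then $A$ is cyclic
over the fraction field, so $\Lambda_A$ is commutative. In particular, if
$\ol A$ is regular, then $A$ has exponents $0,0,0$, and $\Lambda_A$ is
commutative and reduces onto the centraliser of $\ol A$.

\subsection{Shadows over the residue field}
Call $u\in\Lri^3$ \emph{unimodular} if $u^*w=1$ for some $w$, and put
\[
\Sigma=\{\delta(\alpha+uu^*)\mid\alpha\in\lri,\ u\text{ unimodular}\}
\subset\fg.
\]
Let $J=J_u$ be the centraliser of $uu^*$, with Lie lattice $\fj$. A
matrix $X$ lies in $J$ if and only if $Xu=\lambda u$ and
$u^*X=\lambda u^*$ for some scalar $\lambda=\lambda(X)$. Thus
$\lambda\colon J\to\Lri$ is an algebra homomorphism, and
$J=\Lri\oplus\Hom(\Lri^3/\Lri u,u^\perp)$ has rank $5$. The same holds
over $\kk$. Hence $\ol J$ is the centraliser of $\ol u\,\ol u^*$, and the
elements of $\Sigma$ have exponents $0,0$. There are two cases.

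\smallskip
\noindent\emph{Type $\cL$: $\ol u^*\ol u\neq0$.} Here
$\KK^3=\KK\ol u\perp\ol u^\perp$ and $\ol J=\KK\times\Mat_2(\KK)$. The
unitary group of $\ol J$ is $U\times\GL_2(\kk)$ or $U\times\GU_2(\kk)$.

\smallskip
\noindent\emph{Type $\cJ$: $\ol u^*\ol u=0$.} Extend $\ol u$ to a basis
whose Gram matrix is antidiagonal with entries $1$. Then
$\ol u\,\ol u^*$ is the matrix unit $E_{13}$, and $\ol J$ consists of the
upper triangular matrices with diagonal of the form $(a,b,a)$. Its
unitary group is $\mathsf{Heis}(\kk)\rtimes(U\times U)$, where
$\mathsf{Heis}(\kk)$ is a Heisenberg group of order $q^3$.

\begin{lem}\label{lem:types}
The subregular elements of $\ol\fg$ form the set $\ol\Sigma$. The
elements of type $\cS$ form $qa_\cS$ orbits under $\aG(\kk)$, with
centralisers of the order given in Table~\textup{\ref{tab:types}}. The
determinant maps each of these centralisers onto $U$, except that for
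type $\cN$ its image is the group of cubes in $U$.
\end{lem}

\begin{proof}
A hermitian matrix that is neither scalar nor cyclic is $\alpha\in\kk$
plus a hermitian matrix of rank one. The latter is of the form $vv^*$,
since every element of $\kk^\times$ is a norm from $\KK$. By Witt's
theorem the orbit is determined by the pair $(\alpha,v^*v)\in\kk^2$. With
the descriptions above, this settles the subregular types.

Let $\phi\in\kk[t]$ be monic of degree $n$, and put $F=\kk[t]/(\phi)$ and
$F_\KK=F\otimes\KK$. The non-degenerate hermitian spaces with a cyclic
self-adjoint operator of minimal polynomial $\phi$ are, up to
isomorphism, the spaces $F_\KK$ with operator $t$ and form
$\tau(c\,a^\circ b)$. Here $c\in F^\times$, and $\tau$ takes the
coefficient of $t^{n-1}$. The norm $a\mapsto a^\circ a$ maps
$F_\KK^\times$ onto $F^\times$, because it does so modulo the radical and
$p$ is odd. So we may take $c=1$. As non-degenerate hermitian spaces of
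equal rank are isometric, the hermitian $n\times n$ matrices with minimal
polynomial $\phi$ form exactly one orbit. Their centraliser is the kernel
of the norm, and an irreducible factor of $\phi$ of degree $i$ and
multiplicity $j$ contributes $(q^i-\ee^i)q^{i(j-1)}$ to its order.
Counting cubic polynomials gives the numbers $qa_\cS$.

The determinant is clearly onto if $\phi$ has a simple root in $\kk$.
For $\cT_3$ it is the $(q^2+\ee q+1)$-th power map on a cyclic group of
order $q^3-\ee$. For $\cN$ the centraliser is $U$ times a unipotent
group.
\end{proof}

Thus $\ol\fg$ has $q\mu_\cS$ elements of type $\cS$, where
$\mu_\cS=a_\cS[\aG(\kk):I^\cS]$. We say that a commutative order of
rank $3$, or its reduction, has the regular \emph{type} $\cS$ if the
unitary group of the reduction has the same order, and the same image
under the determinant, as $I^\cS$.

\begin{lem}\label{lem:J}
Let $J=J_u$ be of type $\cR\in\{\cL,\cJ\}$.
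\begin{enumerate}
\item The space $[\ol\fj,\ol\fj]$ has dimension $3$, and its annihilator
in $\ol\fj^\vee$ is spanned by $\delta\tr$ and $\delta\lambda$.
\item If $\beta\in\fj^\vee$ and $\ol\beta$ does not vanish on
$[\ol\fj,\ol\fj]$, then $\beta$ has the single exponent $0$, and
$J_\beta$ is commutative of rank $3$.
\item In \textup{(2)}, $J_\beta$ has a regular type, which depends only on
the restriction of $\ol\beta$ to $[\ol\fj,\ol\fj]$. The numbers
$b_{\cR,\cS}$ of restrictions giving type $\cS$ are
\begin{gather*}
b_{\cL,\cT_1}=\tfrac12q(q-1)(q+\ee),\qquad
b_{\cL,\cT_2}=\tfrac12q(q-1)(q-\ee),\qquad b_{\cL,\cM}=q^2-1,\\
b_{\cJ,\cM}=q^2(q-1),\qquad b_{\cJ,\cN}=q^2-1,
\end{gather*}
and $0$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In type $\cL$, the space $[\ol\fj,\ol\fj]$ consists of the traceless
anti-hermitian $2\times2$ matrices. In type $\cJ$, the algebra $\ol\fj$
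is spanned by the central elements $\delta$ and $\delta E_{13}$, by
$T=\delta E_{22}$, and by the plane of all $X_v=vE_{12}-v^\circ E_{23}$
with $v\in\KK$. We have
\[
[T,X_v]=X_{-\delta v},\qquad [X_v,X_w]=(wv^\circ-vw^\circ)E_{13},
\]
so $[\ol\fj,\ol\fj]$ is spanned by the $X_v$ and $\delta E_{13}$. In both
types $\tr$ and $\lambda$ are independent and vanish on commutators.

(2) The elements $1$ and $uu^*$ are central in $J$. So the alternating
form $\omega_\beta$ has rank at most $3$, hence at most $2$, and it is
non-zero modulo $\pi$. Over the fraction field, $J_\beta$ is therefore
spanned by two central elements and one more element, so it is
commutative.

(3) By (2), $J_\beta$ reduces onto $\ol J_{\ol\beta}$. In type $\cL$, the
trace form identifies the restrictions with the matrices $\delta Y$,
where $Y\neq0$ is a traceless hermitian $2\times2$ matrix. Such a $Y$ is
cyclic with minimal polynomial $t^2-a$, and
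$\ol J_{\ol\beta}=\KK\times\KK[Y]$. This has type $\cT_1$, $\cT_2$ or
$\cM$ according as $a$ is a non-zero square, a non-square or $0$. By the
proof of Lemma~\ref{lem:types}, each $a$ gives one orbit, of size
$q(q+\ee)$, $q(q-\ee)$ or $q^2-1$ respectively.

In type $\cJ$, the algebra $\ol J_{\ol\beta}$ is spanned by $1$, $E_{13}$
and an element $Y$ spanning the radical of $\omega_{\ol\beta}$ on
$\kk T\oplus\{X_v\}$. For $q^2(q-1)$ restrictions we have
$\ol\beta(\delta E_{13})\ne0$. Then the plane $\{X_v\}$ is
non-degenerate, so we may take $Y=T+X_v$ for some~$v$. The projection $Y'$
onto the $\delta$-eigenspace of $Y$ is a hermitian idempotent of rank
one, and $\ol J_{\ol\beta}=\KK[Y'+E_{13}]$ has type $\cM$. For the other
$q^2-1$ non-zero restrictions the plane is isotropic, so it contains $Y$.
Then $\ol J_{\ol\beta}$ is the sum of the scalars and a nilpotent ideal
of rank $2$. Its unitary group is $U$ times a unipotent group of order
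$q^2$, so the type is $\cN$.
\end{proof}

Comparison with Table~\ref{tab:types} shows that, for every regular type
$\cS$,
\begin{equation}\label{equ:c}
\mu_\cL b_{\cL,\cS}+\mu_\cJ b_{\cJ,\cS}=c_\cS\,[\aG(\kk):I^\cS].
\end{equation}

\subsection{Lifts of subregular matrices}

\begin{lem}\label{lem:lift}
Let $A_0=\delta(\alpha+uu^*)\in\Sigma$ and $A=A_0+\pi^nD$, where $n\ge1$
and $D\in\fg$. Let $\gamma$ be the restriction of $\tr(\ol D\,\cdot\,)$
to $\ol\fj$.
\begin{enumerate}
\item If $\gamma$ does not vanish on $[\ol\fj,\ol\fj]$, then $A$ has
exponents $0,0,n$, and $\Lambda_A$ is commutative with reduction
$\ol J_\gamma$. Moreover, $A\notin\Sigma+\pi^{n+1}\fg$.
\item If $\gamma$ vanishes on $[\ol\fj,\ol\fj]$, then
$A\in\Sigma+\pi^{n+1}\fg$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $\fg=\fw\oplus\fj$. The form $\omega_{A_0}$ has radical $\fj$
and is unimodular on $\fw$. So $\omega_A=\omega_{A_0}+\pi^n\omega_D$ is
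unimodular on $\fw$ too, and $\fg=\fw\perp\fj'$ with respect to
$\omega_A$. Each $X\in\fj$ has a projection $X'\in\fj'$ with
$X'-X\in\pi^n\fw$. For $X,Y\in\fj$,
\[
\omega_A(X',Y')=\omega_A(X,Y')=\pi^n\omega_D(X,Y')
\equiv\pi^n\omega_D(X,Y)\pmod{\pi^{n+1}}.
\]
Hence $\pi^{-n}\omega_A|_{\fj'}$ reduces to $\omega_\gamma$, which has
rank $2$ by Lemma~\ref{lem:J}(2). Since $\rk\Lambda_A\ge3$, the exponents
are $0,0,n$. Consequently $\Lambda_A$ has rank $3$, is commutative, and
reduces onto $\ol J_\gamma$. The exponents also show that $\omega_A$ is
not congruent modulo $\pi^{n+1}$ to a form of rank $4$, which gives the
last claim.

(2) Replacing $\alpha$ by $\alpha+\pi^na$ and $u$ by $u+\pi^nv$ changes
$A_0$ by $\pi^n\delta(a+uv^*+vu^*)$ modulo $\pi^{n+1}$. Let
$V\subset\ol\fg$ be the image of the $\kk$-linear map
\[
\kk\oplus\KK^3\to\ol\fg,\qquad
(a,v)\mapsto\delta(a+\ol uv^*+v\ol u^*).
\]
On its kernel $a=0$, because $\ol uv^*+v\ol u^*$ is singular, and then
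$v\in\delta\kk\ol u$. So $\dim V=6$. By (1), $V$ is contained in the
annihilator of $[\ol\fj,\ol\fj]$ in $\ol\fg$, which also has dimension
$6$. The two spaces are therefore equal.
\end{proof}

For $\cR\in\{\cL,\cJ\}$ and $n\ge1$, let $\Sigma^n_\cR$ be the set of
$A\in\Sigma+\pi^n\fg$ with $\ol A$ of type $\cR$. Let
$\Sigma^n_{\cR,\cS}$ be the set of
$A\in\Sigma^n_\cR\smallsetminus\Sigma^{n+1}_\cR$ with $\Lambda_A$ of type
$\cS$. These sets are stable under $\aG(\lri)$.

\begin{cor}\label{cor:vol}
The sets $\Sigma^n_{\cR,\cS}$ partition
$\Sigma^n_\cR\smallsetminus\Sigma^{n+1}_\cR$ and are unions of cosets of
$\pi^{n+1}\fg$. Moreover,
\[
\vol(\Sigma^n_\cR)=\mu_\cR\,q^{4-3n},\qquad
\vol(\Sigma^n_{\cR,\cS})=\mu_\cR\,b_{\cR,\cS}\,q^{1-3n}.
\]
\end{cor}

\begin{proof}
We have $\vol(\Sigma^1_\cR)=q\mu_\cR$. In Lemma~\ref{lem:lift}, each
functional on $[\ol\fj,\ol\fj]$ arises from a proportion $q^{-3}$ of the
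matrices $D$. Now use Lemma~\ref{lem:J}(3) and induction on $n$.
\end{proof}

\part{Representation zeta functions}

\section{The orbit method and Clifford theory}\label{sec:orbit}

\subsection{Extension of Kirillov characters}
Let $\fn$ be a Lie ring of $p$-power order and nilpotency class less
than $p$. The Hausdorff series turns it into a group $N=\exp(\fn)$, and
subrings and ideals correspond to subgroups and normal subgroups. Write
$\widehat\fn=\Hom(\fn,\mathbb{C}^\times)$. We use the orbit method in the
following classical form; see \cite[Theorem~2.6]{BS}.

\begin{thm}\label{thm:kirillov}
The $N$-orbits in $\widehat\fn$ are in bijection with $\Irr(N)$. The
orbit $N\cdot f$ corresponds to the character
\[
\chi_f(\exp X)=|N\cdot f|^{-1/2}\sum_{f'\in N\cdot f}f'(X).
\]
\end{thm}

Since $\Ad(\exp X)-1$ is $\ad X$ composed with a bijection of $\fn$, the
stabiliser of $f$ in $N$ is $\exp(\fa)$, where $\fa$ is the radical of
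the alternating form $f([X,Y])$. Thus $\chi_f(1)^2=[\fn:\fa]$.

\begin{lem}\label{lem:ext}
Suppose that $N$ is normal in a finite group $\Gamma$, that $C\le\Gamma$
fixes $f\in\widehat\fn$, and that $f\circ\log$ is trivial on
$[C,C]\cap N$. Then $\chi_f$ extends to $CN$.
\end{lem}

\begin{proof}
An invariant character of a normal subgroup extends if it extends to the
preimage of a Sylow subgroup of the quotient for each prime. If the
normal subgroup is a $p$-group, this is automatic for primes other than
$p$; see \cite[Corollaries~11.31 and~8.16]{Is}. So it suffices to extend
$\chi_f$ to $C_pN$, where $C_p$ is a Sylow $p$-subgroup of $C$. As
$C\cap N\subset\exp(\fa)$, the function $f\circ\log$ is a linear
character of $C\cap N$. By hypothesis it extends to a linear character
$\theta$ of $C$.

Since $C_pN$ is a $p$-group, it stabilises a chain of ideals
$0=\fn_0\subset\dots\subset\fn_t=\fn$ with successive indices~$p$. Let
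$\fa_i$ be the radical of $f([X,Y])$ on $\fn_i$, and put
$\fl_i=\fa_0+\dots+\fa_i$ and $\fl=\fl_t$. For $i\le j$ we have
$f([\fa_i,\fa_j])=1$, and $[\fa_i,\fa_j]\subset\fa_i$ by the Jacobi
identity. So $\fl$ is a $C_p$-stable isotropic subring containing $\fa$.

We show by induction that $|\fl_i|^2=|\fn_i||\fa_i|$. If
$\fa_i\not\subset\fn_{i-1}$, then $\fn_i=\fn_{i-1}+\fa_i$ and
$\fa_{i-1}=\fa_i\cap\fn_{i-1}$, so all three orders grow by a factor $p$.
If $\fa_i\subset\fn_{i-1}$, then $\fl_i=\fl_{i-1}$. In this case the
orthogonal complement of $\fn_{i-1}$ in $\fn_i$ lies in $\fn_{i-1}$, the
form being alternating. It is therefore $\fa_{i-1}$, and
$|\fa_{i-1}|=p|\fa_i|$. This proves the claim, and so
$[\fn:\fl]=\chi_f(1)$.

The function $f\circ\log$ is a linear character of $L=\exp(\fl)$. By
Theorem~\ref{thm:kirillov} it occurs in $\chi_f|_L$, so by degrees it
induces $\chi_f$. It is $C_p$-invariant and agrees with $\theta$ on
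$C_p\cap L=C_p\cap N$. Hence the two glue to a linear character of
$C_pL$. As $C_pL\cap N=L$, the character of $C_pN$ induced from it
extends $\chi_f$.
\end{proof}

\subsection{Congruence subgroups of small class}
Fix $\Gamma_1\in\{\aG(\kk),\aH(\kk)\}$. For an order $R$ and $n\ge1$, put
\[
\Gamma_n(R)=\{g\in R/\pi^nR\mid g^*g=1,\ \ol g\in\Gamma_1\}.
\]
If $g\in R$ satisfies $g^*g=1+\pi^nY$, then $g(1-\frac12\pi^nY)$ is
unitary modulo $\pi^{n+1}$. So $\Gamma_{n+1}(R)\to\Gamma_n(R)$ is onto,
and its kernel has order $q^{\rk R}$.

Now let $\ell/5\le r<\ell$, and let $N_r$ be the kernel of
$\Gamma_\ell(R)\to\Gamma_r(R)$. The ideal $\pi^rR/\pi^\ell R$ has fifth
power zero. Up to degree $4$, the exponential, logarithm and Hausdorff
series have coefficients in $\mathbb{Z}[\frac16]$. Their truncations
therefore identify $N_r$ with $\exp(\fn)$, where
$\fn=\pi^r\fr/\pi^\ell\fr$ has class at most $4<p$. They are compatible
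with conjugation, and $\tr\log g=\log\det g$ for $g\in N_r$.

Choose an additive character $\psi$ of the fraction field of $\lri$ that
is trivial on $\lri$ but not on $\pi^{-1}\lri$. Then
$\beta\mapsto f_\beta=\psi(\pi^{-\ell}\beta(\,\cdot\,))$ identifies
$\fr^\vee/\pi^{\ell-r}\fr^\vee$ with $\widehat\fn$. We write $\chi_\beta$
for $\chi_{f_\beta}$.

Let $\Omega\subset\fr^\vee$ be a $\Gamma_\ell(R)$-stable union of cosets
of $\pi^{\ell-r}\fr^\vee$. Let $Z_\Omega(s)$ be the sum of $\chi(1)^{-s}$
over those $\chi\in\Irr(\Gamma_\ell(R))$ that lie over some $\chi_\beta$
with $\beta\in\Omega$. By Theorem~\ref{thm:kirillov}, the restriction of
$\chi_\beta$ to a smaller congruence subgroup is a sum of characters
attached to conjugates of $\beta$. So $Z_\Omega$ is the same for all $r$
for which it is defined. In particular, if $\fr^\vee$ is partitioned into
such sets $\Omega$, then $\zeta_{\Gamma_\ell(R)}$ is the sum of the
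$Z_\Omega$, and we may use a different $r$ for each part.

\begin{defn}
A functional $\beta\in\fr^\vee$ is \emph{admissible} if one of the
following holds: $R_\beta$ is commutative; $R_\beta=\Lambda$ and $\beta$
is a multiple of $\tr$; or $R_\beta=J_u$ for some $u$ and
$\beta|_{J_u}$ is a linear combination of $\tr$ and $\lambda$.
\end{defn}

The elements of $\Sigma$ are admissible, because
$\tr(uu^*X)=(u^*u)\lambda(X)$ for $X\in J_u$.

\begin{prop}\label{pro:count}
Let $R,\ell,r,\Omega$ be as above. Suppose that each coset of
$\pi^{\ell-r}\fr^\vee$ in $\Omega$ contains an admissible $\beta$ whose
exponents $e_1,\dots,e_m$ are all at most $\ell-2r$. Suppose that $m$,
the sum $e=\sum e_i$, the index $\kappa=[\Gamma_1(R):\Gamma_1(R_\beta)]$
and the function $\zeta_{\Gamma_r(R_\beta)}$ are the same for all these
$\beta$. Then
\begin{equation}\label{equ:count}
Z_\Omega(s)=\vol(\Omega)\,q^{(\ell-r-1)\rk R_\beta+2e}\,
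q^{-(m(\ell-2)-e)s}\,\kappa^{-1-s}\,\zeta_{\Gamma_r(R_\beta)}(s).
\end{equation}
In particular, if the $R_\beta$ are commutative of rank $3$, then
\begin{equation}\label{equ:count3}
Z_\Omega(s)=\vol(\Omega)\,q^{3(\ell-2)+2e}\,q^{-(m(\ell-2)-e)s}\,
\kappa^{-1-s}\,|\Gamma_1(R_\beta)|.
\end{equation}
\end{prop}

\begin{proof}
Put $\Gamma=\Gamma_\ell(R)$, $N=N_r$ and $C=\Gamma_\ell(R_\beta)$. For
$X,Y\in\fr$ we have
$f_\beta([\pi^rX,\pi^rY])=\psi(\pi^{2r-\ell}\omega_\beta(X,Y))$. The
radical of this form has index $\prod_iq^{2(\ell-2r-e_i)}$, so
\[
\chi_\beta(1)=q^{m(\ell-2r)-e}.
\]

The group $C$ fixes $f_\beta$. Conversely, if $g\in\Gamma$ fixes
$f_\beta$, then $\beta(gYg^{-1})\equiv\beta(Y)$ modulo $\pi^{\ell-r}$ for
all $Y\in R$. Replace $Y$ by $Yg$ and apply \eqref{equ:approx}: the image
of $g$ in $\Gamma_r(R)$ lies in $\Gamma_r(R_\beta)$, which is the image
of $C$. Hence the inertia group of $\chi_\beta$ is $CN$, and
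\[
CN/N\simeq\Gamma_r(R_\beta),\qquad[\Gamma:CN]=\kappa\,q^{2m(r-1)}.
\]

Let $g\in[C,C]\cap N$. If $R_\beta$ is commutative, then $g=1$. In any
case $\tr\log g=\log\det g=0$, and if $R_\beta=J_u$ then also
$\lambda(\log g)=\log\lambda(g)=0$. By admissibility,
$f_\beta(\log g)=1$. So $\chi_\beta$ extends to $CN$ by
Lemma~\ref{lem:ext}. By the theorems of Clifford and Gallagher
\cite[6.11 and~6.17]{Is}, the irreducible characters of $\Gamma$ over
$\chi_\beta$ correspond to the $\rho\in\Irr(CN/N)$ and have degrees
$[\Gamma:CN]\chi_\beta(1)\rho(1)$.

Each of them lies over $[\Gamma:CN]$ irreducible characters of $N$, and
each of those comes from $\chi_\beta(1)^2$ of the
$\vol(\Omega)q^{(\ell-r-1)\rk R}$ cosets in $\Omega$. Therefore
\[
Z_\Omega(s)=\vol(\Omega)\,q^{(\ell-r-1)\rk R}\,[\Gamma:CN]^{-1-s}\,
\chi_\beta(1)^{-2-s}\,\zeta_{\Gamma_r(R_\beta)}(s).
\]
As $\rk R=\rk R_\beta+2m$, this is \eqref{equ:count}. In the commutative
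case $\zeta_{\Gamma_r(R_\beta)}(s)=q^{3(r-1)}|\Gamma_1(R_\beta)|$.
\end{proof}

\section{The local zeta functions}\label{sec:local}

For each type $\cS$ put
\[
w_\cS=[\Gamma_1:\Gamma_1\cap I^\cS]^{-1-s}\,\zeta_{\Gamma_1\cap I^\cS}(s).
\]
If $E$ is a commutative order of regular type $\cS$, then
$w_\cS=[\Gamma_1:\Gamma_1(E)]^{-1-s}|\Gamma_1(E)|$. Below, $\cS$ runs
over the regular types and $\cR$ over $\{\cL,\cJ\}$.

\subsection{The subregular centralisers}

\begin{prop}\label{pro:J}
If $J=J_u$ has type $\cR$, then for every $\ell\ge1$,
\[
[\Gamma_1:\Gamma_1(J)]^{-1-s}\,\zeta_{\Gamma_\ell(J)}(s)=
q^{2(\ell-1)}\Big(w_\cR+P_{\ell-1}(y/x)\sum_\cS b_{\cR,\cS}\,w_\cS\Big).
\]
\end{prop}

\begin{proof}
For $\ell=1$ this is the definition of $w_\cR$. Let $\ell\ge2$, and
partition $\fj^\vee$ according to Lemma~\ref{lem:J}. The functionals
whose reduction vanishes on $[\ol\fj,\ol\fj]$ have volume $q^2$. Each is
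congruent modulo $\pi$ to a combination of $\delta\tr$ and
$\delta\lambda$, which is admissible and has $m=0$. By
\eqref{equ:count} with $r=\ell-1$, they contribute
$q^2\zeta_{\Gamma_{\ell-1}(J)}(s)$.

The functionals with centraliser of type $\cS$ have volume
$q^2b_{\cR,\cS}$ and the single exponent $0$. Apply \eqref{equ:count3}
with $r=\lfloor\ell/2\rfloor$ and multiply by
$[\Gamma_1:\Gamma_1(J)]^{-1-s}$. As $y/x=q^{1-s}$, the result is
\[
q^2b_{\cR,\cS}\,q^{(3-s)(\ell-2)}w_\cS
=q^{2(\ell-1)}(y/x)^{\ell-2}\,b_{\cR,\cS}\,w_\cS.
\]
The claim follows by induction on $\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Put $z_\ell=q^{1-\ell}\zeta_{\Gamma_\ell(\Lambda)}(s)$. If
$\Gamma_1=\aG(\kk)$, then $\Gamma_\ell(\Lambda)=\aG(\lri_\ell)$. The
unitary scalars congruent to $1$ modulo $\pi$ form a group of order
$q^{\ell-1}$, in which cube roots exist and are unique. If
$\Gamma_1=\aH(\kk)$, then $\Gamma_\ell(\Lambda)$ is the direct product of
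this group and $\aH(\lri_\ell)$, so that
$z_\ell=\zeta_{\aH(\lri_\ell)}(s)$. It remains to compute $z_\ell$.

We have $z_1=w_\cG$. Let $\ell\ge2$, and put
\[
h=\lceil\ell/2\rceil,\qquad r_0=\lfloor(\ell+2)/4\rfloor.
\]
Then $r_0\ge1$ and $\ell\le4r_0+1\le5r_0$. Also
$2r_0\le\lfloor\ell/2\rfloor+1$, that is, $h-1\le\ell-2r_0$. We partition
$\fg$ into sets $\Omega$ of four kinds and compute the contribution
$q^{1-\ell}Z_\Omega$ of each to $z_\ell$. The volumes come from
Lemma~\ref{lem:types} and Corollary~\ref{cor:vol}.

\smallskip
\noindent(i) \emph{Matrices with scalar reduction.} The volume is $q$.
Choosing scalar representatives and $r=\ell-1$ in \eqref{equ:count}, we
get $z_{\ell-1}$.

\smallskip
\noindent(ii) \emph{Matrices with reduction of regular type $\cS$.} The
volume is $q\mu_\cS$ and the exponents are $0,0,0$. Formula
\eqref{equ:count3} with $r=r_0$ gives
\[
q^{1-\ell}\cdot q\mu_\cS\cdot q^{(3-3s)(\ell-2)}w_\cS
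=\mu_\cS\,y^{\ell-2}\,w_\cS.
\]

\noindent(iii) \emph{The sets $\Sigma^j_{\cR,\cS}$ with $1\le j<h$.} By
Lemma~\ref{lem:lift} the centralisers are commutative and the exponents
are $0,0,j$. As $j\le\ell-2r_0$, formula \eqref{equ:count3} with $r=r_0$
applies and gives
\[
q^{1-\ell}\cdot\mu_\cR b_{\cR,\cS}\,q^{1-3j}\cdot
q^{3(\ell-2)+2j}\,q^{-(3(\ell-2)-j)s}\,w_\cS
=\mu_\cR b_{\cR,\cS}\,x^jy^{\ell-2-j}\,w_\cS.
\]

\noindent(iv) \emph{The sets $\Sigma^h_\cR$.} Take
$r=\ell-h=\lfloor\ell/2\rfloor$. Each coset of $\pi^h\fg$ in
$\Sigma^h_\cR$ contains an element of $\Sigma$. This element is
admissible, with exponents $0,0$ and centraliser $J_u$ of type $\cR$.
Formula \eqref{equ:count} and Proposition~\ref{pro:J} give
\begin{multline*}
q^{1-\ell}\cdot\mu_\cR\,q^{4-3h}\cdot q^{5(h-1)}q^{-2(\ell-2)s}\cdot
q^{2(r-1)}\Big(w_\cR+P_{r-1}(y/x)\sum_\cS b_{\cR,\cS}w_\cS\Big)\\
=\mu_\cR\Big(x^{\ell-2}w_\cR+\sum_{j=h}^{\ell-2}x^jy^{\ell-2-j}
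\sum_\cS b_{\cR,\cS}w_\cS\Big).
\end{multline*}

The terms from (iii) and (iv) together cover the range
$1\le j\le\ell-2$. Using \eqref{equ:c}, we obtain
\[
z_\ell-z_{\ell-1}=\sum_\cR\mu_\cR\,x^{\ell-2}w_\cR+
\sum_\cS[\aG(\kk):I^\cS]\Big(a_\cS\,y^{\ell-2}+
c_\cS\sum_{j=1}^{\ell-2}x^jy^{\ell-2-j}\Big)w_\cS.
\]
The coefficient of each $w_\cT$ on the right is
$\Xi^\cT_{\ell-1}-\Xi^\cT_{\ell-2}$. Hence
$z_\ell=\sum_\cT w_\cT\,\Xi^\cT_{\ell-1}$, summed over all eight types.
This proves both formulae for the finite groups. Finally, $\aH(\lri)$
maps onto each $\aH(\lri_\ell)$, and each of its irreducible characters
factors through one of these quotients. So we may let $\ell\to\infty$.
\qed

\subsection{The non-abelian shadows}\label{subsec:shadows}
Put $\iota=\gcd(q-\ee,3)$. The group $\aH(\kk)\cap I^\cL$ is
$\GL_2(\kk)$ or $\GU_2(\kk)$, and its character table \cite{St,En} gives
\[
\zeta_{\aH(\kk)\cap I^\cL}(s)=(q-\ee)\big(1+q^{-s}+
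\tfrac12(q-2)(q+1)^{-s}+\tfrac12q(q-1)^{-s}\big).
\]

The group $\aH(\kk)\cap I^\cJ$ is $\mathsf{Heis}(\kk)\rtimes U$, where
$a\in U$ acts trivially on the centre of $\mathsf{Heis}(\kk)$ and by
$a^3$ on its abelianisation $\KK$. The trivial character of
$\mathsf{Heis}(\kk)$ and its $q-1$ irreducible characters of degree $q$
are invariant, and each extends in $q-\ee$ ways. The $q^2-1$ non-trivial
linear characters have stabilisers of order $\iota$ in $U$. Hence
\[
\zeta_{\aH(\kk)\cap I^\cJ}(s)=(q-\ee)+
\iota^2(q+\ee)\big((q-\ee)/\iota\big)^{-s}+(q-1)(q-\ee)q^{-s}.
\]
Inserting these two functions and the character degrees of $\aH(\kk)$
from \cite{SF} into Theorem~\ref{thm:B} gives the expanded formula
\cite[Corollary~D]{AKOV}.

\section{The ad\`elic zeta functions}\label{sec:global}

We prove Theorem~\ref{thm:A}, quoting three facts that are also used for
this purpose in \cite{AKOV}.
\begin{enumerate}
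\item[(a)] For almost all $v$, the group $\mathbf{H}(\Gri_v)$ is
isomorphic to $\SL_3(\Gri_v)$ or $\SU_3(\Gri_v)$
\cite[Appendix~A]{AKOV1}.
\item[(b)] For every $v\notin S$, the series
$\zeta_{\mathbf{H}(\Gri_v)}(s)$ converges for $\real(s)>2/3$; see
\cite[Theorems~B and~E]{AKOV1} with \cite[Corollary~4.5]{LL}. We need
this only at finitely many places.
\item[(c)] The non-trivial irreducible characters of $\aH(\kk)$ consist
of $q+O(1)$ characters of degree $q^2+O(q)$, of $q^2+O(q)$ characters of
degree $q^3+O(q^2)$, and of at most nine characters of degree
$q^3/3+O(q^2)$ \cite{SF}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $s$ range over a compact subset of the half-plane $\real(s)>5/6$, and
write $\tau=\real(s)$. Consider a place as in (a) with $p>3$. We estimate
the summands of $\zeta_{\aH(\lri)}(s)$ in Theorem~\ref{thm:B}, noting
that $P_\infty(x)$, $P_\infty(y)$ and $Q_\infty$ are bounded.

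For a regular type, $\Xi^\cS_\infty=O(q^8)$, and the group
$\aH(\kk)\cap I^\cS$ has order $\asymp q^2$ and index $\asymp q^6$. So
the summand is $O(q^{4-6\tau})$. For a subregular type,
$\Xi^\cS_\infty=O(q^5)$, the index is $\asymp q^4$, and the zeta function
of the group is $O(q+q^{2-\tau})$ by Section~\ref{subsec:shadows}. So the
summand is $O(q^{2-4\tau}+q^{3-5\tau})$. By (c), the remaining summand is
$\zeta_{\aH(\kk)}(s)=1+x+y+O(q^{-2\tau}+q^{1-3\tau})$. Altogether,
\[
(1-x)(1-y)\,\zeta_{\aH(\lri)}(s)=1+O\big(q^{4-6\tau}+q^{3-5\tau}+
q^{2-4\tau}+q^{1-3\tau}+q^{-2\tau}\big),
\]
and all five exponents are less than $-1$. Write $q_v$ for the residue
cardinality at $v$. Together with (b), the estimate shows that
\[
\Phi(s)=\prod_{v\notin S}(1-q_v^{1-2s})(1-q_v^{2-3s})\,
\zeta_{\mathbf{H}(\Gri_v)}(s)
\]
converges absolutely and locally uniformly for $\real(s)>5/6$. Every
factor is positive at $s=1$, so $\Phi(1)>0$. For $\real(s)>1$ we have
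\[
\zeta_{\mathbf{H}(\widehat{\Gri_S})}(s)=
\zeta_{k,S}(2s-1)\,\zeta_{k,S}(3s-2)\,\Phi(s),
\]
where $\zeta_{k,S}$ is the Dedekind zeta function of $k$ without the
Euler factors in $S$. This gives the continuation, whose only pole is a
double pole at $s=1$, with a leading coefficient $c>0$.

Delange's Tauberian theorem \cite[Theorem~4.20]{dSG} states that a
Dirichlet series with non-negative coefficients, convergent for
$\real(s)>1$ and holomorphic on $\real(s)=1$ except for a pole
$c(s-1)^{-2}+\dots$ at $s=1$, has coefficient sums asymptotic to
$cN\log N$. This proves the last assertion.
\end{proof}

\end{document}
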